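# On the Complexity Analysis of Coordinate Descent with Random Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordinate descent is usually analyzed with independently sampled coordinates, but it is usually run with a new random permutation in each epoch. Whether the guarantees survive this change is a long-standing question. The known general bounds lose a polynomial in the dimension $n$, even for quadratic functions. In this paper, we prove that they survive up to a constant factor for convex quadratic functions, up to $O(\log n)$ for quadratic functions with a separable nonsmooth term, and up to $O(\log^2 n)$ for all smooth convex functions. A slight pull toward the starting point of the epoch reduces the loss to a constant for every composite convex problem. We also obtain the accelerated complexity of $O\big(\frac{\log n}{\sqrt\epsilon}\big)$ epochs. For regularized empirical risk minimization with Lipschitz losses, this gives a duality gap of $\epsilon$ in $O\big((n+\sqrt{n/\epsilon})\log n\big)$ steps over reshuffled data.

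## 1 Introduction

We consider the composite convex problem

$$
\min_{x\in\mathbb R^n}\ F(x)\equiv f(x)+h(x),\qquad h(x)=\sum_{i=1}^n h_i(x_i),\tag{1.1}
$$

where $f$ is smooth along each coordinate and $h_i$ may be nonsmooth. Examples are least squares, the Lasso, logistic regression and the dual of the support vector machine (SVM). For quadratic $f$ and $h=0$, coordinate descent is the Gauss–Seidel method, or the Kaczmarz method when it is applied to the dual.

We call $n$ coordinate steps an epoch. Randomized coordinate descent (RCD) draws the coordinates independently. With the coordinate smoothness constants scaled to 1, it reaches accuracy $\epsilon$ in $O(1/\epsilon)$ epochs, and in $O\big((1+\frac1\mu)\log\frac1\epsilon\big)$ epochs if $F$ is $\mu$-strongly convex [2, 3]. Acceleration improves the first bound to $O(1/\sqrt\epsilon)$ [4, 5, 6]. None of these bounds involves the global smoothness constant $L$ of $f$, which can be as large as $n$. This is the reason coordinate methods can beat full gradient methods.

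Implementations usually run random-permutation coordinate descent (RPCD), which visits each coordinate once per epoch in a fresh random order [7, 8]. The proofs for RCD then fail, because the current point depends on which coordinates remain. Whether RPCD has the guarantees of RCD is discussed as an open question in [9, 10, 13].

Some authors bound the rate for an arbitrary order. The analysis in [11] gives $O((1+nL^2)/\epsilon)$ epochs. The accelerated cyclic method in [12] also has constants that grow polynomially with $n$ in the worst case. For cyclic descent a polynomial loss is real: it can be slower than RCD by a factor of order $n^2$ [13]. We know of no earlier bound for RPCD on general convex functions that avoids a polynomial loss.

Other authors use the randomness but restrict $f$ to be quadratic and take $h=0$. In [14] the expected contraction per epoch is $1-\mu/(1+L)^2$. In [15] a factor of $n$ is lost, and only the mean of the iterate is controlled. Sharp rates are known for special families of Hessians [10, 16, 17, 18], and [18] conjectures that RPCD is at least as fast as RCD on all positive definite quadratics. The matrix inequality proposed in [19] as a route to such comparisons is false [20].

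Our approach comes from work on a different question. Li and Lin [1] recovered primal solutions from accelerated dual coordinate ascent with independent sampling. They retained the linearization errors that the standard proof throws away, and paid for their weighted sum with the potential function. This let them control an average of gradients without making any single gradient small. We show that the same averaged linearization error controls the bias of sampling without replacement.

### 1.1 Contributions

We prove that the expected decrease of $F$ in one epoch is at least $1/\omega$ times the decrease of a proximal point step. The rates of RCD follow, with the loss $\omega$ given below.

| Method | $f$ | $h$ | Loss $\omega$ |
|---|---|---|---|
| RPCD | quadratic | $0$ | $O(1)$ |
| RPCD | quadratic | separable convex | $O(\log n)$ |
| RPCD | smooth convex | $0$ | $O(\log^2 n)$ |
| Anchored RPCD | smooth convex | separable convex | $O(1)$ |

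For the one-epoch inequality, the logarithm in the second row is necessary. Without anchoring, the same inequality fails by a factor of $n^{1/3}$ in the setting of the last row. We then give an accelerated method that loses $O(\log n)$, and apply the results to dual coordinate ascent over reshuffled data.

We compare worst-case guarantees. We do not prove the sharp-constant conjecture of [18]. We also leave open the many-epoch rate of unanchored RPCD when $f$ is not quadratic and $h$ is nonsmooth.

Besides [1], we borrow several tools. The anchor is the coupling step of [5] with a frozen center, and it resembles the negative momentum of [23]. Bounding a sampling bias by convexity appears in [24]. The leave-one-out argument in Lemma 5 is of the kind used for stochastic gradient methods in [21, 22]. Lemma 7 combines the covering argument of [25] with a multiscale count similar to that of [26]. The outer loop in Section 4 is that of [27].

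### 1.2 Assumption, Notation and Problem Formulation

#### 1.2.1 Assumption

We take $n\ge2$ throughout.

**Assumption 1.**

1. $f:\mathbb R^n\to\mathbb R$ is convex and differentiable. There are $L_i>0$ with $f(x+se_i)\le f(x)+s\nabla_if(x)+\frac{L_i}2s^2$ for all $x,s,i$.
2. Each $h_i$ is proper, closed and convex.
3. The set $X^*$ of minimizers of $F$ is nonempty.

Replacing $x_i$ by $\sqrt{L_i}\,x_i$, we assume $L_i=1$ unless stated otherwise. In the original variables, the norm is therefore $\|x\|^2=\sum_iL_ix_i^2$. Let $F^*=\min F$. Linear rates use the following condition, which is weaker than $\mu$-strong convexity.

**Assumption 2.** $F(x)-F^*\ge\frac\mu2\operatorname{dist}(x,X^*)^2$ for all $x$, where $\mu>0$.

#### 1.2.2 Notation

For $U\subseteq\{1,\dots,n\}$, the vector $w_U$ equals $w$ on $U$ and zero elsewhere, and $\nabla_Uf=(\nabla f)_U$. We write $a_+=\max\{a,0\}$. The symbols $C,C_1,C_2$ denote absolute constants.

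#### 1.2.3 Problem Formulation

Define the linearization error and, for $x\in\operatorname{dom}F$, the proximal gap:

$$
B(x,v)=f(x)-f(v)-\langle\nabla f(v),x-v\rangle\ge0,
$$

$$
\Delta(x)=\max_w\big\{F(x)-F(x+w)-3\|w\|^2\big\}\ge0 .
$$

The next two lemmas are proved in Appendix B.

**Lemma 1.** For all $x,v$,

$$
\tfrac12\|\nabla f(x)-\nabla f(v)\|_\infty^2\le B(x,v)\le\tfrac12\|x-v\|_1^2\le\tfrac n2\|x-v\|^2 .
$$

In particular, $\nabla f$ is $n$-Lipschitz.

**Lemma 2.** Let $U$ be a uniformly random subset of size $m\ge1$, and let $p=m/n$. For fixed $x,w$ and a fixed set $I$,

$$
\mathbb Ef(x+w_U)-f(x)\le p\big(f(x+w)-f(x)\big)+2p\|w\|^2,\tag{1.2}
$$

$$
\Pr\big(|I|\ge4|I\cap U|+z\big)\le e^{-z/4}\qquad\text{if }m\ge n/2.\tag{1.3}
$$

## 2 Coordinate Descent with Random Permutations

Algorithm 1 describes one epoch. The choice $\lambda=1$ is RPCD. We call the choice $\lambda=1-\frac1n$ anchored RPCD.

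> **Algorithm 1** (one epoch)
>
> Input $x\in\operatorname{dom}F$ and $\lambda$. Set $u^0=x$ and draw a uniform permutation $(i_0,\dots,i_{n-1})$.
>
> For $t=0,\dots,n-1$:
> - $v^t=x+\lambda(u^t-x)$
> - $\delta_t=\arg\min_s\big\{\nabla_{i_t}f(v^t)\,s+\frac12s^2+h_{i_t}(x_{i_t}+s)\big\}$
> - $u^{t+1}=v^t+\delta_te_{i_t}$
>
> Output $x^+=u^n$.

**Remark 1.** Coordinate $i_t$ has not moved before step $t$, so $v^t_{i_t}=x_{i_t}$. Hence $\delta_t$ is the usual proximal coordinate step from $v^t$. Anchoring needs no extra derivative and no full vector operation inside the epoch (Appendix A).

Let $x^0,x^1,\dots$ be the outputs of successive epochs with independent permutations. Put

$$
R=\sup\{\operatorname{dist}(x,X^*):F(x)\le F(x^0)\}.
$$

**Theorem 1.** Under Assumption 1, Algorithm 1 satisfies $F(x^+)\le F(x)$ and

$$
\mathbb EF(x^+)\le F(x)-\Delta(x)/\omega\tag{2.1}
$$

in each of the following cases:

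- **(a)** $\lambda=1$, $f$ is quadratic and $h=0$, with $\omega=12$;
- **(b)** $\lambda=1$ and $f$ is quadratic, with $\omega=2+8\log_2(n+1)$;
- **(c)** $\lambda=1$ and $h=0$, with $\omega=C\log^2n$;
- **(d)** $\lambda=1-\frac1n$, with $\omega=6$.

In each case,

$$
\mathbb EF(x^K)-F^*\le\frac{\omega\,\big(12R^2+2(F(x^0)-F^*)\big)}{K}.\tag{2.2}
$$

If Assumption 2 also holds, then

$$
\mathbb EF(x^K)-F^*\le\Big(1-\frac{\min\{12,\mu\}}{24\,\omega}\Big)^K\big(F(x^0)-F^*\big).\tag{2.3}
$$

Up to $\omega$ and absolute constants, these are the bounds of [2, 3] for $nK$ steps of RCD. For Gauss–Seidel with unit diagonal, case (a) replaces the factor $1-\mu/(1+L)^2$ of [14] by $1-\Omega(\mu)$.

The next proposition shows the limits of (2.1). Its proof is in Appendix D.

**Proposition 1.** Let $\lambda=1$. For infinitely many $n$:

1. There is an instance with quadratic $f$ on which (2.1) requires $\omega\ge\frac1{84}\log_2(n+1)$.
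2. There is an instance with $\mu=\frac12$ on which (2.1) requires $\omega\ge n^{1/3}/336$.

## 3 Convergence Rate Analysis of One Epoch

Section 3.1 explains the idea for $h=0$. Section 3.2 proves Theorem 1.

### 3.1 Intuition: A Case Study

Let $h=0$. An independently sampled step at $v$ gains at least $\|\nabla f(v)\|^2/(2n)$ in expectation. A step of RPCD sees only $\nabla_Uf(v)$, where $U$ is the set of unvisited coordinates. Since $v$ was built from the other coordinates, the gradient might be concentrated on them.

We therefore test the gradients against one direction $w$, fixed at the start of the epoch. Convexity gives

$$
\langle\nabla f(v),w_U\rangle\le f(x+w_U)-f(x)+B(x,v).\tag{3.1}
$$

The difference $f(x+w_U)-f(x)$ does not involve $v$, and Lemma 2 bounds its expectation. The entire effect of the dependence between $v$ and $U$ is thus contained in $B(x,v)$. After summing over the epoch, only the average of these errors matters.

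Now let $v=\lambda u+(1-\lambda)x$. Write $f(v)$ as the same combination of the values at $u$ and $x$ of the linearization of $f$ at $v$. Bound the first value by $f(u)$ and keep the error in the second, as in [1]. This gives

$$
f(v)\le\lambda f(u)+(1-\lambda)f(x)-(1-\lambda)B(x,v).\tag{3.2}
$$

The same error appears with the opposite sign. With anchoring the two cancel. Without anchoring, we bound the average error by the decrease made during the epoch.

### 3.2 The General Problem

Fix the input $x$ and write $\Delta=\Delta(x)$. Define the gain of coordinate $i$ at $v$ by

$$
G(i,v)=\max_s\big\{-\nabla_if(v)s-\tfrac12s^2-h_i(x_i+s)+h_i(x_i)\big\}.
$$

Put $G_t=G(i_t,v^t)$, $B_t=B(x,v^t)$, $U_t=\{i_t,\dots,i_{n-1}\}$ and $p_t=(n-t)/n$. Coordinate smoothness and the strong concavity of the model above give

$$
F(u^{t+1})\le F(v^t)-G_t,\qquad G_t\ge\tfrac12\delta_t^2 .\tag{3.3}
$$

The following lemma is the basis of all four cases.

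**Lemma 3.** For both choices of $\lambda$ and every $t$,

$$
n\,\mathbb EG_t\ge p_t\Delta-\mathbb EB_t .
$$

*Proof.* Let $w$ attain the maximum defining $\Delta$, and write $p=p_t$. Take $s=pw_i$ in the definition of the gain. Convexity of $h_i$ gives

$$
G(i,v^t)\ge-p\nabla_if(v^t)w_i-\tfrac{p^2}2w_i^2-p\big(h_i(x_i+w_i)-h_i(x_i)\big).
$$

Given the past, $i_t$ is uniform on $U_t$, which has size $pn$. Unconditionally, $i_t$ is uniform on $\{1,\dots,n\}$. Using the first fact for the gradient term and the second for the other terms,

$$
n\,\mathbb EG_t\ge-\mathbb E\langle\nabla f(v^t),w_{U_t}\rangle-\tfrac{p^2}2\|w\|^2-p\big(h(x+w)-h(x)\big).
$$

The set $U_t$ is a uniform subset of its size. By (3.1) and (1.2), the right side is at least

$$
p\big(F(x)-F(x+w)-(2+\tfrac p2)\|w\|^2\big)-\mathbb EB_t\ \ge\ p\Delta-\mathbb EB_t .\qquad\blacksquare
$$

#### 3.2.1 The Anchored Method

**Lemma 4.** If $\lambda=1-\frac1n$, then $F(x^+)\le F(x)$ and $\mathbb EF(x^+)\le F(x)-\Delta/6$.

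*Proof.* Let $V_t=F(u^t)-F(x)$, so that $V_0=0$. By (3.2), convexity of $h$ and (3.3),

$$
V_{t+1}\le\lambda V_t-\tfrac1nB_t-G_t .
$$

Hence $V_n\le0$. Lemma 3 cancels the error and leaves $\mathbb EV_{t+1}\le\lambda\,\mathbb EV_t-p_t\Delta/n$. Since $\lambda^{n-1}\ge1/e$ and $\frac1n\sum_tp_t\ge\frac12$, we obtain $\mathbb EV_n\le-\Delta/(2e)\le-\Delta/6$. ∎

#### 3.2.2 Quadratic Functions

In this subsection and the next, $\lambda=1$ and $v^t=u^t$. Let $D=F(x)-F(x^+)$ and $\delta=x^+-x$. By (3.3),

$$
D\ge\sum_tG_t\ge\tfrac12\|\delta\|^2 .\tag{3.4}
$$

Averaging Lemma 3 over the epoch gives

$$
\tfrac12\Delta\le\mathbb ED+\bar B,\qquad\bar B=\frac1n\sum_{t=0}^{n-1}\mathbb EB_t .\tag{3.5}
$$

Let $S_t=\{i_0,\dots,i_{t-1}\}$. When $h=0$, we also have

$$
B_t=f(x)-f(u^t)+\langle\nabla f(u^t),u^t-x\rangle\le D+\|\nabla_{S_t}f(u^t)\|\,\|\delta\| .\tag{3.6}
$$

Suppose now that $f$ is quadratic with Hessian $Q$. Then $Q\succeq0$, $Q_{ii}\le1$ and $B(y,v)=\frac12\|y-v\|_Q^2$, where $\|d\|_Q^2=d^TQd$.

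**Lemma 5.** If $f$ is quadratic and $h=0$, then $\bar B\le5\,\mathbb ED$.

*Proof.* A step in coordinate $i$ maps the difference $d$ of two points to $d-(Qd)_ie_i$. Its squared $Q$-seminorm is

$$
\|d\|_Q^2-(2-Q_{ii})(Qd)_i^2\le\|d\|_Q^2 .
$$

Fix $l<t$. Let $\tilde u$ be the point obtained by running $i_0,\dots,i_{t-1}$ with $i_l$ omitted. The two runs first differ by $\delta_le_{i_l}$ and then take steps in the same coordinates. Thus $\|u^t-\tilde u\|_Q\le|\delta_l|$. Since $|(Qd)_i|\le\|d\|_Q$,

$$
|\nabla_{i_l}f(u^t)|\le|\nabla_{i_l}f(\tilde u)|+|\delta_l| .
$$

Moving $i_l$ to the end of $(i_0,\dots,i_{t-1})$ preserves the law of this sequence. Therefore $\mathbb E(\nabla_{i_l}f(\tilde u))^2=\mathbb E\delta_{t-1}^2$. Summing over $l<t$,

$$
\mathbb E\|\nabla_{S_t}f(u^t)\|^2\le2t\,\mathbb E\delta_{t-1}^2+2\,\mathbb E\|\delta\|^2 .
$$

The average of the left side over $t$ is thus at most $4\,\mathbb E\|\delta\|^2\le8\,\mathbb ED$. By (3.6), (3.4) and the Cauchy–Schwarz inequality,

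$$
\bar B\le\mathbb ED+\sqrt{8\,\mathbb ED\cdot2\,\mathbb ED}=5\,\mathbb ED.\qquad\blacksquare
$$

**Lemma 6.** If $f$ is quadratic, then $\bar B\le4\log_2(n+1)\,\mathbb ED$.

*Proof.* Let $s<t$. By the definitions of $B$ and $G$, and then by (3.3),

$$
B(u^t,u^s)\le F(u^t)-F(u^s)+\sum_{l=s}^{t-1}\big(G(i_l,u^s)+\tfrac12\delta_l^2\big)\le\sum_{l=s}^{t-1}G(i_l,u^s).
$$

Given the first $s$ indices, each $i_l$ with $l\ge s$ is uniform on $U_s$. Hence

$$
\mathbb EB(u^t,u^s)\le(t-s)\,\mathbb EG_s .\tag{3.7}
$$

Let $J=\lfloor\log_2(n+1)\rfloor$. For $0\le j<J$, consider the block of times $\{2^j-1,\dots,2^{j+1}-2\}$. Let $\Gamma_j$ be the sum of $\mathbb EG_s$ over this block, and let $s_j$ minimize $\mathbb EG_s$ in it. Then $s_0=0$, $\mathbb EG_{s_j}\le2^{-j}\Gamma_j$ and $\sum_j\Gamma_j\le\mathbb ED$.

Join time $0$ to time $t$ through those $s_j$ that are at most $t$. There are at most $J$ links, and the link starting at $s_j$ has length at most $2^{j+2}$. By (3.7), its expected error is at most $4\Gamma_j$. Since $\sqrt B$ is a seminorm of the difference of its arguments, the triangle and Cauchy–Schwarz inequalities give

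$$
\mathbb EB_t\le J\sum_j4\Gamma_j\le4J\,\mathbb ED.\qquad\blacksquare
$$

#### 3.2.3 General Smooth Functions

Let $h=0$. The steps need not be nonexpansive, so the proof of Lemma 5 does not apply. Instead, we show that with high probability no point can hide its gradient from $U_t$ unless its linearization error is large.

Taking $w=-\frac17\nabla_if(x)e_i$ in the definition of $\Delta$ gives

$$
\|\nabla f(x)\|_\infty^2\le14\Delta .\tag{3.8}
$$

If $\Delta=0$, then (2.1) is trivial, so assume $\Delta>0$. Put $\Lambda=\ln(2n)$. The next lemma is proved in Appendix C.

**Lemma 7.** Let $U$ be a uniformly random subset of a fixed size $m\ge n/2$. With probability at least $1-\frac1{560n^2}$, every $v$ with $B(x,v)\le28n^2\Delta$ satisfies

$$
\|\nabla f(v)\|^2\le192\|\nabla_Uf(v)\|^2+C_1\Lambda^2\big(B(x,v)+\Delta\big).
$$

**Lemma 8.** If $h=0$, then $\Delta\le C\log^2n\cdot\mathbb ED$.

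*Proof.* Convexity, (3.8) and (3.4) give

$$
D\le\|\nabla f(x)\|\,\|\delta\|\le\sqrt{14n\Delta}\,\sqrt{2D},
$$

so $D\le28n\Delta$. By Lemma 1, every permutation therefore satisfies

$$
B_t\le\tfrac n2\|\delta\|^2\le28n^2\Delta .\tag{3.9}
$$

Fix $t<n/2$ and apply Lemma 7 to $U_t$. Its conclusion holds for all admissible points at once, so it holds for $u^t$. On this event, (3.6) and Young's inequality give

$$
B_t\le D+\tfrac12\|\nabla_{U_t}f(u^t)\|^2+96\|\delta\|^2+\tfrac1{16}(B_t+\Delta)+4C_1\Lambda^2\|\delta\|^2 .
$$

Rearranging and using (3.4),

$$
B_t\le\tfrac1{15}\Delta+\|\nabla_{U_t}f(u^t)\|^2+C_2\Lambda^2D .
$$

By (3.9), the complementary event contributes at most $\Delta/20$ to $\mathbb EB_t$. Also,

$$
\mathbb E\|\nabla_{U_t}f(u^t)\|^2=(n-t)\,\mathbb E\delta_t^2\le2n\,\mathbb EG_t .
$$

Hence $\mathbb EB_t\le\frac18\Delta+2n\,\mathbb EG_t+C_2\Lambda^2\,\mathbb ED$. Since $p_t>\frac12$, Lemma 3 yields

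$$
\tfrac38\Delta\le3n\,\mathbb EG_t+C_2\Lambda^2\,\mathbb ED .
$$

Sum over the $\lceil n/2\rceil$ times $t<n/2$ and divide by $n$. This gives $\frac3{16}\Delta\le(3+C_2\Lambda^2)\,\mathbb ED$. ∎

#### 3.2.4 Proof of Theorem 1

Monotonicity follows from (3.3) and Lemma 4. Cases (a) and (b) of (2.1) follow from (3.5) with Lemmas 5 and 6. Case (c) is Lemma 8, and case (d) is Lemma 4.

Let $a=F(x)-F^*$ and $d=\operatorname{dist}(x,X^*)$. Moving a fraction $\theta\in[0,1]$ of the way to the nearest minimizer shows that

$$
\Delta(x)\ge\theta a-3\theta^2d^2 .\tag{3.10}
$$

Under Assumption 2, we have $d^2\le2a/\mu$. The choice $\theta=\min\{1,\mu/12\}$ gives $\Delta(x)\ge\theta a/2$, and (2.3) follows.

In general, optimizing (3.10) gives $\Delta(x)\ge a^2/(12d^2+2a)$. Put $a_k=\mathbb EF(x^k)-F^*$, and let $A$ be the numerator in (2.2). Monotonicity and Jensen's inequality give $a_{k+1}\le a_k-a_k^2/A$. While these numbers are positive, $1/a_{k+1}\ge1/a_k+1/A$. This proves (2.2). ∎

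## 4 Extension to the Accelerated Rate

We use anchored epochs to take approximate proximal steps. For a center $y$, put $N=n+1$ and

$$
q(x)=f(x)+\tfrac12\|x-y\|^2,\qquad P=q+h,
$$

$$
T(x)=\arg\min_z\big\{\langle\nabla q(x),z\rangle+\tfrac N2\|z-x\|^2+h(z)\big\}.
$$

A full gradient at one point can be collected in one epoch, in any order. Each iteration of Algorithm 2 therefore costs $J+3=O(\log n)$ permuted epochs.

> **Algorithm 2** (accelerated RPCD)
>
> Input $x^0\in\operatorname{dom}F$. Set $z^0=x^0$, $\theta_0=1$ and $J=\lceil288\ln(16N^2)\rceil$.
>
> For $k=0,\dots,K-1$:
> - Set $y^k=(1-\theta_k)x^k+\theta_kz^k$. Define $q,P,T$ with center $y^k$.
> - From $T(y^k)$, run $J$ anchored epochs on $P$ with coordinate constants 2. Call the result $x'$.
> - Set $x^{k+1}=T(x')$ and $g^k=\nabla f(x^{k+1})-\nabla q(x')-N(x^{k+1}-x')$.
> - Set $z^{k+1}=z^k-g^k/\theta_k$.
> - Choose $\theta_{k+1}\in(0,1)$ with $(1-\theta_{k+1})/\theta_{k+1}^2=1/\theta_k^2$.

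The weights satisfy $\sum_{k<K}1/\theta_k=1/\theta_{K-1}^2$ and $\theta_{K-1}\le2/(K+1)$. Following [1], we retain the linearizations and average them with these weights:

$$
\ell_k(w)=f(x^{k+1})+\langle\nabla f(x^{k+1}),w-x^{k+1}\rangle+h(w),
$$

$$
\bar\ell_K=\theta_{K-1}^2\sum_{k<K}\frac{\ell_k}{\theta_k}\ \le\ F .
$$

**Theorem 2.** Under Assumption 1, Algorithm 2 satisfies

$$
\mathbb EF(x^K)\le\mathbb E\min_w\Big\{\bar\ell_K(w)+\frac{2\|w-x^0\|^2}{(K+1)^2}\Big\}\le F^*+\frac{2\operatorname{dist}(x^0,X^*)^2}{(K+1)^2}.\tag{4.1}
$$

Under Assumption 2, restarting every $\lceil\sqrt{8/\mu}\,\rceil$ iterations gives expected error $\epsilon$ within

$$
O\Big(\big(1+\tfrac1{\sqrt\mu}\big)\log n\,\log\frac{F(x^0)-F^*}{\epsilon}\Big)
$$

epochs, for $\epsilon\le\frac12(F(x^0)-F^*)$.

The minimum in (4.1) is inside the expectation. This is what allows us to recover a primal solution in Section 5. We first analyze one iteration.

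**Lemma 9.** We have $g^k-\nabla f(x^{k+1})\in\partial h(x^{k+1})$. Moreover,

$$
E_k=\langle g^k,x^{k+1}-y^k\rangle+\tfrac12\|g^k\|^2
$$

has nonpositive expectation, conditioned on the earlier iterations.

*Proof.* The inclusion is the optimality condition for $T(x')$. Write $y=y^k$ and $u=x^{k+1}$, and let $\hat x$ minimize $P$. Since $\nabla q$ is $N$-Lipschitz, the proximal gradient inequality [29, Lemma 2.3] states that, for all $x,z$,

$$
P(T(x))\le P(z)+\tfrac N2\|z-x\|^2-\tfrac N2\|z-T(x)\|^2 .
$$

Taking $(x,z)=(y,\hat x)$ and then $(x,z)=(x',x')$ gives

$$
P(T(y))-P(\hat x)\le\tfrac N2\|y-\hat x\|^2,\qquad\tfrac N2\|u-x'\|^2\le P(x')-P(\hat x).
$$

With coordinate constants 2, the function $P$ satisfies Assumption 2 with $\mu=\frac12$. By (2.3), each anchored epoch multiplies its expected gap by at most $1-\frac1{288}$.

The vector

$$
e=g^k+u-y=\nabla q(u)-\nabla q(x')-N(u-x')
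$$

lies in $\partial P(u)$, and $\|e\|\le2N\|u-x'\|$. Combining these bounds,

$$
\mathbb E\|e\|^2\le4N^2\big(1-\tfrac1{288}\big)^J\|y-\hat x\|^2\le\tfrac14\|y-\hat x\|^2 .
$$

Strong convexity gives $\|u-\hat x\|\le\|e\|$, so $\|y-\hat x\|^2\le2\|u-y\|^2+2\|e\|^2$. It follows that $\mathbb E\|e\|^2\le\mathbb E\|u-y\|^2$. Finally, $2E_k=\|e\|^2-\|u-y\|^2$. ∎

*Proof of Theorem 2.* The vector $g^k$ is a subgradient at $x^{k+1}$ of both $F$ and $\ell_k$, and $\ell_k(x^{k+1})=F(x^{k+1})$. Use the first subgradient inequality at $x^k$ and the second at any $w$, with weights $1-\theta_k$ and $\theta_k$. This gives

$$
F(x^{k+1})\le(1-\theta_k)F(x^k)+\theta_k\ell_k(w)+\langle g^k,x^{k+1}-y^k\rangle+\theta_k\langle g^k,z^k-w\rangle .
$$

By the update of $z^k$, the last two terms equal

$$
E_k+\tfrac{\theta_k^2}2\big(\|z^k-w\|^2-\|z^{k+1}-w\|^2\big).
$$

Divide by $\theta_k^2$ and sum over $k$. For every realization and every $w$,

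$$
F(x^K)\le\bar\ell_K(w)+\tfrac{\theta_{K-1}^2}2\|w-x^0\|^2+\theta_{K-1}^2\sum_{k<K}\frac{E_k}{\theta_k^2}.
$$

The last sum does not depend on $w$. Minimize over $w$, take expectations and apply Lemma 9 to obtain the first inequality in (4.1). The second follows by taking $w$ to be the minimizer of $F$ nearest to $x^0$.

Under Assumption 2, the last term of (4.1) is at most $4(F(x^0)-F^*)/(\mu(K+1)^2)$. Each restart therefore halves the expected gap. ∎

## 5 Application to the Regularized ERM

Consider the regularized empirical risk minimization (ERM) problem

$$
\min_\xi\ \mathcal P(\xi)=\psi(\xi)+\frac1n\sum_{i=1}^n\phi_i(a_i^T\xi),
$$

where $\psi$ is closed and $\nu$-strongly convex, each $\phi_i:\mathbb R\to\mathbb R$ is convex, and $0<\|a_i\|_2\le1$. Let $A$ have columns $a_i$. The negative of the dual objective has the form (1.1), with

$$
f(x)=\psi^*(-Ax/n),\qquad h_i=\tfrac1n\phi_i^*,\qquad L_i=\frac{\|a_i\|_2^2}{\nu n^2}.
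$$

The primal point associated with $x$ is $\xi(x)=\nabla\psi^*(-Ax/n)$. One epoch is one pass over reshuffled data.

### 5.1 Nonsmooth Losses

**Corollary 3.** Suppose that each $\phi_i$ is $M$-Lipschitz. Run Algorithm 2 and put

$$
\bar\xi=\theta_{K-1}^2\sum_{k<K}\frac{\xi(x^{k+1})}{\theta_k}.
$$

Then

$$
\mathbb E\big[\mathcal P(\bar\xi)+F(x^K)\big]\le\frac{8M^2}{\nu n(K+1)^2}.
$$

Thus $O\big((n+M\sqrt{n/(\nu\epsilon)}\,)\log n\big)$ coordinate steps give an expected duality gap of at most $\epsilon$.

*Proof.* The linearization of $f$ at $x$ is $w\mapsto-\frac1n\langle Aw,\xi(x)\rangle-\psi(\xi(x))$. By convexity of $\psi$,

$$
\bar\ell_K(w)\le-\tfrac1n\langle Aw,\bar\xi\rangle-\psi(\bar\xi)+h(w).
$$

Choose $w_i\in\partial\phi_i(a_i^T\bar\xi)$. The right side then equals $-\mathcal P(\bar\xi)$. Both $w$ and $x^0$ lie in $[-M,M]^n$, so $\sum_iL_i(w_i-x_i^0)^2\le4M^2/(\nu n)$. Apply (4.1). ∎

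This is within a factor of $\log n$ of the lower bound in [30], which allows any sampling rule.

### 5.2 Smooth Losses

If each $\phi_i$ is $1/\gamma$-smooth, Assumption 2 holds with $\mu=\gamma\nu n$. Put $\kappa=1/(\gamma\nu)$. Theorems 1 and 2 give the following numbers of coordinate steps to reduce the expected dual error by a factor of $\epsilon$.

| Method | Regularizer | Steps |
|---|---|---|
| RPCD | $\frac\nu2\lVert\xi\rVert_2^2$ | $O\big((n+\kappa)\log n\log\frac1\epsilon\big)$ |
| Anchored RPCD | strongly convex | $O\big((n+\kappa)\log\frac1\epsilon\big)$ |
| Algorithm 2 with restarts | strongly convex | $O\big((n+\sqrt{n\kappa})\log n\log\frac1\epsilon\big)$ |

In the first row each step minimizes $F$ exactly along a coordinate. This is the permuted variant of stochastic dual coordinate ascent, which was tested but not analyzed in [8]. Its primal error has the same rate. Indeed, $\mathcal P$ is $(\nu+1/\gamma)$-smooth and $F(x)-F^*\ge\frac\nu2\|\xi(x)-\xi^*\|_2^2$, where $\xi^*$ minimizes $\mathcal P$. Hence

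$$
\mathcal P(\xi(x))-\mathcal P(\xi^*)\le(1+\kappa)(F(x)-F^*).
$$

## 6 Conclusion

We have shown that random permutations preserve the guarantees of randomized coordinate descent, up to at most $O(\log^2n)$, for all smooth convex problems and all composite quadratic problems. An anchored variant loses only a constant on every composite convex problem, and acceleration is possible with one logarithmic factor. All of these results rest on Lemma 3, which charges the sampling bias to the linearization error. It remains open whether the logarithms are needed over many epochs, and whether the loss in Proposition 1(2) can persist beyond one epoch.

## Appendix A: Efficient Computation of the Anchored Steps

Store $u^t=x+\lambda^td^t$, with $d^0=0$. Then

$$
v^t=x+\lambda^{t+1}d^t,\qquad d^{t+1}=d^t+\lambda^{-(t+1)}\delta_te_{i_t}.
$$

Only one entry of $d^t$ changes in each step, and $\lambda^{-n}\le4$. If $f$ depends on $x$ through $Ax$, it suffices to store $Ax$ and $Ad^t$. This is the change of variables used in [4, 5].

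## Appendix B: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The function $\varphi(y)=B(y,v)$ is nonnegative and convex, and it has coordinate constants 1. A step from $x$ along coordinate $i$ can lower it by at least $\frac12(\nabla_if(x)-\nabla_if(v))^2$. This proves the first inequality.

The point $x$ is a convex combination of the points $v\pm\|x-v\|_1e_i$. At each of them, $\varphi\le\frac12\|x-v\|_1^2$. This proves the second inequality, and the third is Cauchy–Schwarz. Together they give

$$
\|\nabla f(x)-\nabla f(v)\|\le\sqrt n\,\|x-v\|_1\le n\|x-v\|.\qquad\blacksquare
$$

*Proof of Lemma 2.* We use Hoeffding's comparison [28]. For vectors $c_i$, a convex function $\Phi$ and independent uniform indices $I_1,\dots,I_m$,

$$
\mathbb E\,\Phi\Big(\sum_{i\in U}c_i\Big)\le\mathbb E\,\Phi\Big(\sum_{l=1}^mc_{I_l}\Big).
$$

To see this, complete $\{I_1,\dots,I_m\}$ uniformly to a set $U$ of size $m$. Given $U$, each $I_l$ is uniform on $U$, so Jensen's inequality applies.

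The vectors $\zeta_l=w_{I_l}e_{I_l}-w/n$ are independent and have mean zero. They satisfy

$$
\mathbb E\|\zeta_l\|_1^2\le\frac{2\|w\|^2}n+\frac{2\|w\|_1^2}{n^2}\le\frac{4\|w\|^2}n .
$$

Adding them one at a time and using Lemma 1,

$$
\mathbb Ef(x+w_U)\le\mathbb Ef\Big(x+pw+\sum_l\zeta_l\Big)\le f(x+pw)+2p\|w\|^2 .
$$

Convexity now gives (1.2).

For $m\ge n/2$, the comparison also gives

$$
\mathbb Ee^{-|I\cap U|}\le\Big(1-(1-e^{-1})\frac{|I|}n\Big)^m\le e^{-|I|/4}.
$$

Markov's inequality applied to $e^{|I|/4-|I\cap U|}$ proves (1.3). ∎

## Appendix C: Proof of Lemma 7

**A fixed family of sets.** Let $\rho_j=2^j\sqrt{\Delta/n}$, for the integers $j\ge0$ with $2^j\le4n^{3/2}$. The number of these scales is at most $3+\frac32\log_2n\le4n$.

A word of length $k$ is a sequence of $k$ signed coordinates $(\sigma_l,b_l)$, with $\sigma_l\in\{\pm1\}$. For each word and each scale $\rho$, define

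$$
y=x+\rho\sum_{l=1}^k\sigma_le_{b_l},\qquad I=\{i:|\nabla_if(y)|\ge2\rho\}.
$$

These sets do not depend on $U$. There are $(2n)^k$ words of length $k$. By (1.3) and a union bound, all the sets satisfy

$$
|I|\le4|I\cap U|+32(k+1)\Lambda,\tag{C.1}
$$

except with probability at most

$$
4n\sum_{k\ge0}(2n)^{k-8(k+1)}\le8n(2n)^{-8}\le\frac1{560n^2}.
$$

Assume (C.1) from now on.

**Approximating a gradient.** Fix $v$ with $B:=B(x,v)\le28n^2\Delta$, and put $g=\nabla f(v)$. Lemma 1 and (3.8) give

$$
\|g\|_\infty^2\le28\Delta+4B\le144n^2\Delta .\tag{C.2}
$$

Fix a scale $\rho$ and start from $y=x$. Whenever $|\nabla_if(y)-g_i|>\rho$ for some $i$, move $y_i$ by $\rho$ against the sign of this difference. Each move lowers the nonnegative quantity $B(y,v)$ by more than $\rho^2/2$. The process therefore stops after $k\le2B/\rho^2$ moves, with $\|\nabla f(y)-g\|_\infty\le\rho$.

The set $I$ belonging to this word satisfies

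$$
\{i:|g_i|\ge3\rho\}\subseteq I\subseteq\{i:|g_i|\ge\rho\}.
$$

Let $\mathcal N(\rho)$ count the indices with $|g_i|\ge\rho$, and let $\mathcal N_U(\rho)$ count those in $U$. Then (C.1) gives

$$
\mathcal N(3\rho)\le4\,\mathcal N_U(\rho)+32\Lambda\Big(\frac{2B}{\rho^2}+1\Big).\tag{C.3}
$$

**Summing over scales.** By (C.2), every $|g_i|\ge3\rho_0$ lies in $[3\rho_j,6\rho_j)$ for one of the scales. Hence

$$
\|g\|^2\le9\Delta+36\sum_{j:\,3\rho_j\le\|g\|_\infty}\rho_j^2\,\mathcal N(3\rho_j).
$$

Summing geometric series over this range of $j$ gives

$$
\sum_j\rho_j^2\,\mathcal N_U(\rho_j)\le\tfrac43\|g_U\|^2,\qquad\sum_j\rho_j^2\le\tfrac4{27}\|g\|_\infty^2 .
$$

There are $O(\Lambda)$ scales. Substituting (C.3) and the first bound in (C.2), we obtain

$$
\|g\|^2\le192\|g_U\|^2+C_1\Lambda^2(B+\Delta).\qquad\blacksquare
$$

## Appendix D: Proof of Proposition 1

In both examples, $h_i$ is the indicator of $[0,\infty)$ and the epoch starts at $x=0$. Let $\sigma$ be the sum of the coordinates of the current point.

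**Part 1.** Let $n=2^J-1$ with $J\ge2$, and let

$$
f(x)=\tfrac12\Big(\sum_ix_i\Big)^2-\sum_ic_ix_i,
$$

where $2^{J-j}$ of the $c_i$ equal $j$, for $j=1,\dots,J$. A step sets $x_i=(c_i-\sigma)_+$ and lowers $F$ by $x_i^2/2$. Thus $\sigma$ is the largest $c_i$ seen so far.

When $\sigma=j<J$, the next coordinate that moves is uniform among those with $c_i>j$. It moves by $a$ with probability at most $2^{1-a}$. At most $J$ coordinates move, so the expected decrease is at most

$$
\frac J2\sum_{a\ge1}a^2\,2^{1-a}=6J .
$$

Moving the coordinate with $c_i=J$ by $J/7$ shows that $\Delta(0)\ge J^2/14$. Hence $\omega\ge J/84$.

**Part 2.** Let $n=k^3$ with $k\ge2$, and let

$$
f(x)=\tfrac12\Big(\sum_ix_i-k\Big)_+^2+\sum_i\big(\tfrac12x_i^2-b_ix_i\big),
$$

where $b_i=1$ for $i\le k$ and $b_i=1/k$ otherwise. Here $L_i=2$ and $\mu=\frac12$. Setting the first $k$ coordinates to 1 shows that $F^*\le-k/2$. By (3.10), $\Delta(0)\ge k/96$.

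A step sets $x_i=\frac12\big(b_i-(\sigma-k)_+\big)_+$, so $\sigma$ never exceeds $k+1$. While $\sigma\le k$, each step adds at least $\frac1{2k}$. Thus $\sigma\ge k$ after $2k^2$ steps, and all later steps together add at most 1.

The first $2k^2$ steps contain, in expectation, two indices $i\le k$. Each of them receives at most $\frac12$. Therefore $\mathbb E\sum_{i\le k}x_i^+\le2$, and

$$
\mathbb EF(x^+)\ge-\mathbb E\sum_ib_ix_i^+\ge-2-\frac{k+1}k\ge-\frac72 .
$$

Hence $\omega\ge k/336$. ∎
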